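# Essential self-adjointness of Wick polynomials on globally hyperbolic spacetimes: the stress tensor and the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Klein–Gordon field in a quasi-free Hadamard representation on an arbitrary globally hyperbolic spacetime. We prove that every real quadratic Wick polynomial with at most three derivatives is essentially self-adjoint on the Wightman domain. This includes the stress-energy tensor smeared with any real test tensor. The result is sharp on every spacetime and in every such representation: essential self-adjointness fails for a Wick square with four derivatives, and for a Wick cube without derivatives. For quadratic polynomials with any number of derivatives, we show that essential self-adjointness is independent of the state, and we prove it for a class of sums of squares.

## 1. Introduction

Throughout, $M$ is a connected globally hyperbolic spacetime of dimension $d\ge2$ and signature $(-+\cdots+)$, and $P=-\nabla^\mu\nabla_\mu+V$ with $V$ smooth and real. The real scalar field $\Phi$, with $P\Phi=0$, acts in the GNS representation of a quasi-free Hadamard state $\omega$, which need not be pure. The *Wightman domain* $\mathcal D_\omega$ consists of polynomials in the smeared fields applied to the GNS vector $\Omega$.

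A *real Wick polynomial* is a finite sum of a real constant and terms
$$:\!(Q_1\Phi)\cdots(Q_n\Phi)\!:(f),$$
where $f\in C_0^\infty(M)$ is real and the $Q_i$ are differential operators with smooth real coefficients. Such a term has *degree* $n$ and contains $\sum_i\operatorname{ord}Q_i$ *derivatives*. Essential self-adjointness of a Wick polynomial always refers to $\mathcal D_\omega$.

### Previous results

The Wick square was treated in the Minkowski vacuum by Langerholc and Schroer [LS], and in ground states on spatially compact ultrastatic spacetimes by Baez [Ba].

For general $M$ and $\omega$, Sanders [S1] proved that $:\!\Phi^2\!:(f)$ is essentially self-adjoint when $f$ is a finite sum of squares of real test functions. For $\sum_j:\!(Q_j\Phi)^2\!:(f_j)$ with such $f_j$, he obtained a conditional result: the operator is essentially self-adjoint if its one-particle compression is.

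Sanders later proved essential self-adjointness of the stress tensor, with arbitrary real smearing, in the ground state of a stationary spacetime [S2, Theorem 5.2]. That proof uses the Hamiltonian. Moretti [Mo, Remark 4.3], writing in 2026, cites these results and describes the general globally hyperbolic case as a difficult issue.

In degree three, the only negative result I know of is Rabsztyn's for the harmonic oscillator ($d=1$), as reported in [S1, §6].

### New results

The following hold for all $M$, $V$ and $\omega$ as above.

**Theorem A.** *Every real Wick polynomial of degree at most two, with at most three derivatives in each quadratic term, is essentially self-adjoint. This includes $:\!\Phi^2\!:(f)$ for every real test function $f$. It also includes the renormalised stress tensor $T_{\mu\nu}(f^{\mu\nu})$ for every real test tensor, mass and curvature coupling.*

**Theorem B.** *For every $x_0\in M$ there are a neighbourhood $O_0$ and a real second-order operator $Q$ such that $:\!(Q\Phi)^2\!:(f)$ is not essentially self-adjoint whenever $0\le f\in C_0^\infty(O_0)$ and $f(x_0)>0$.*

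**Theorem C.** *Every nonempty open set contains the support of a function $f$, the square of a real test function, for which $:\!\Phi^3\!:(f)$ is not essentially self-adjoint.*

Together these determine the exact threshold.

**Corollary.** *All real Wick polynomials of degree at most $n$, with at most $k$ derivatives in each term, are essentially self-adjoint if and only if either $n\le1$, or $n=2$ and $k\le3$.*

Theorem B also shows that the one-particle hypothesis in Sanders' conditional theorem cannot be dropped. Beyond the threshold we prove the following.

**Theorem D.**

1. *For every real Wick polynomial $T$ of degree two there is a symmetric pseudodifferential operator $b$ on a closed manifold $S$, both independent of $\omega$, such that $T$ is essentially self-adjoint if and only if $b$ is essentially self-adjoint on $C^\infty(S)$.*
2. *Let $k\ge1$ and let $\theta$ be a real test function. Let $Q_1,\dots,Q_r$ be real operators of order $k$ whose principal symbols have no common zero among the nonzero null covectors over $\operatorname{supp}\theta$. Then $\sum_j:\!(Q_j\Phi)^2\!:(\theta^{2k})$ is essentially self-adjoint. So is every finite sum of such operators.*

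For example, part 2 applies to $:\!(X^k\Phi)^2\!:(\theta^{2k})$ for every timelike vector field $X$ and every $k\ge1$. We do not decide the case of the individual powers $:\!\Phi^n\!:(f)$ with $n\ge4$.

## 2. Preliminaries

Write $(f,g)=\int\bar fg\,d\mathrm{vol}$, also for distributional pairings. For a differential operator, $Q^*$ is the formal adjoint. Let $E=E_+-E_-$ be the retarded minus the advanced Green operator of $P$, and write $J=J^+\cup J^-$. Constants $C$ may change from line to line.

By [BS], $M=\mathbb R\times\Sigma$ with metric $-\beta^2dt^2+\gamma_t$, and each level set of $t$ is a Cauchy surface. Let $\mathcal C$ be the set of nonzero causal covectors $\xi$ with $\xi(\partial_t)<0$.

We regard the two-point function as an operator, $(f,Wg)=\omega(\Phi(\bar f)\Phi(g))$. Let $\overline W$ have the complex conjugate, equivalently the transposed, kernel. Then
$$PW=WP=0,\qquad W-\overline W=-iE,\qquad WF(W)\subset\mathcal C\times(-\mathcal C).\tag{1}$$
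The last property is the Hadamard condition [Ra]. By [Hö, Theorems 8.2.12–13], $W$ maps $C_0^\infty$ to $C^\infty$ and $\mathcal E'$ to $\mathcal D'$, and
$$v\in\mathcal E'(M),\quad WF(v)\subset\mathcal C\quad\Longrightarrow\quad\overline Wv\in C^\infty(M).\tag{2}$$

Let $\mathcal K$ be the Hilbert space obtained from the form $(f,Wg)$, and let $\kappa:C_0^\infty(M)\to\mathcal K$ be the canonical map, with range $D$. The GNS space is the symmetric Fock space over $\mathcal K$, and $\Phi(g)=a^*(\kappa g)+a(\kappa\bar g)$. The domain $\mathcal D_\omega$ is the algebraic symmetric Fock space over $D$. Its vectors are entire analytic vectors for each $\Phi(g)$.

Define $\kappa^*:\mathcal K\to\mathcal D'(M)$ by $(g,\kappa^*\psi)=\langle\kappa g,\psi\rangle$. Then $\kappa^*\kappa=W$, so $\kappa^*D\subset C^\infty(M)$.

For a test function $\zeta$ in a chart, $\|\kappa(\zeta e^{ip\cdot x})\|^2$ is a localised Fourier transform of $W$ at $(p,-p)$. Hence
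$$\|\kappa(\zeta e^{ip\cdot x})\|=O(|p|^{-\infty})\tag{3}$$
in every closed cone avoiding $\mathcal C$ over $\operatorname{supp}\zeta$. By (1), (3) and Cauchy–Schwarz,
$$P\kappa^*\psi=0,\qquad WF(\kappa^*\psi)\subset\mathcal C\qquad(\psi\in\mathcal K).\tag{4}$$

We use two standard facts about Wick polynomials ([BFK], [S1, §4]).

* **(W1)** A real Wick polynomial is a symmetric operator on $\mathcal D_\omega$. If its smearing functions are supported in an open set $O$, it is a strong limit on $\mathcal D_\omega$ of symmetric polynomials in the $\Phi(g)$, $g\in C_0^\infty(O)$.
* **(W2)** For $\Psi,\Psi'\in\mathcal D_\omega$, the function $\langle\Psi',:\!\Phi(x_1)\cdots\Phi(x_n)\!:\Psi\rangle$ is smooth and symmetric. Matrix elements of Wick polynomials are obtained by differentiating it, restricting to the diagonal and integrating against the smearing function.

The renormalised smeared stress tensor differs from the normally ordered one by a real constant, so it is a real Wick polynomial in our sense.

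## 3. Reduction to one particle

Let $T$ be a real Wick polynomial of degree at most two, with quadratic part $\sum_j:\!(Q_j\Phi)(Q_j'\Phi)\!:(f_j)$. Integration by parts writes this part as $\frac12\int:\!\Phi A\Phi\!:$, where
$$A=\sum_j\big(Q_j^*f_jQ_j'+Q_j'^*f_jQ_j\big).\tag{5}$$
The operator $A$ is real and formally self-adjoint, and its coefficients have compact support. Define the symmetric operator
$$h=\kappa A\kappa^*:D\to D.$$

By (W2), $T=d\Gamma(h)+Y$. Here $Y$ consists of the constant and linear terms, the creation operator of a two-particle vector, and the corresponding annihilation operator. The blocks $Y_{nm}$ between particle-number sectors therefore satisfy
$$Y_{nm}^*=Y_{mn},\qquad\|Y_{nm}\|\le C(n+1),\qquad Y_{nm}=0\ \text{ if }|n-m|>2.$$

**Lemma 1.** *$T$ is essentially self-adjoint if and only if $h$ is essentially self-adjoint on $D$.*

Sufficient criteria of this type are known; see [Fa]. The proof below is Carleman's argument for Jacobi matrices and needs no positivity.

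*Proof.* Suppose $h$ is essentially self-adjoint. Then the closure $h_n$ of $d\Gamma(h)$ in the $n$-particle sector is self-adjoint [RS, §VIII.10]. Let $T^*\Psi=\pm i\Psi$. Testing against $n$-particle vectors of $\mathcal D_\omega$ gives $\Psi_n\in\operatorname{dom}h_n$ and
$$h_n\Psi_n+\sum_mY_{nm}\Psi_m=\pm i\Psi_n.$$
Pair with $\Psi_n$, sum over $n\le N$ and take imaginary parts. Only the terms with $n\le N<m$ survive, so
$$s_N:=\sum_{n\le N}\|\Psi_n\|^2\le C(N+1)\sum_{|n-N|\le2}\|\Psi_n\|^2.$$
Thus $\sum_Ns_N/(N+1)<\infty$. Since $s_N$ is nondecreasing, $\Psi=0$.

Conversely, each $\psi\in\operatorname{dom}h^*$, viewed as a one-particle vector, lies in $\operatorname{dom}T^*$, with $T^*\psi=h^*\psi+Y\psi$. If $T^*$ is symmetric, then $\langle\psi,h^*\psi\rangle$ is always real, so $h^*$ is symmetric. ∎

## 4. Reduction to a pseudodifferential operator

### 4.1 A reproducing formula

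Let $O_0$ be open and relatively compact, with $\overline{O_0}\subset\{|t|<\tau\}$. The set
$$L=J(\overline{O_0})\cap\{|t|\le\tau\}$$
is compact. Let $O$ be a relatively compact open neighbourhood of $L$. Choose a real $\rho\in C_0^\infty(O)$ equal to $1$ near $L$. Choose a real smooth $\chi(t)$ equal to $0$ for $t\le-\tau$ and to $1$ for $t\ge\tau$. Then
$$Z=i\rho[P,\chi]\rho$$
is a formally self-adjoint first-order operator with compact support in $O$.

**Lemma 2.** *If $u\in\mathcal D'(O)$, $Pu$ is smooth and $WF(u)\subset\mathcal C$, then $WZu-u$ is smooth on $O_0$.*

*Proof.* Put $v=\rho u$. By (1) and (2), $WZu$ equals $E\rho[P,\chi]v$ up to a smooth function. The support of $(1-\rho)[P,\chi]v$ misses $J(\overline{O_0})$, so on $O_0$ we may omit the first factor $\rho$. Since $E_\pm P$ is the identity on $\mathcal E'$,
$$E[P,\chi]v=-E\chi Pv=v-E_+\chi Pv-E_-(1-\chi)Pv.$$

Now $Pv=\rho Pu+[P,\rho]u$. The first term is a test function and contributes smooth functions. The second is supported outside $L$. Hence the support of $\chi[P,\rho]u$ misses $J^-(\overline{O_0})$, and that of $(1-\chi)[P,\rho]u$ misses $J^+(\overline{O_0})$. These terms contribute zero on $O_0$, where $v=u$. ∎

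### 4.2 A spatially compact model

Take $O_0$ to contain the support $K$ of the coefficients of $A$. Choose $\tau'$ with $\overline O\subset\{|t|<\tau'\}$. Let $\Sigma_0\subset\Sigma$ be a relatively compact open set containing the projection of the compact set $J(\overline O)\cap\{|t|\le\tau'\}$. Embed a neighbourhood of $\overline{\Sigma_0}$ in a closed manifold $S$, by doubling a compact domain with smooth boundary. If $\Sigma$ is compact, take $S=\Sigma$.

Using a partition of unity, extend $\beta,\gamma_t,V$ from $(-\tau',\tau')\times\Sigma_0$ to $\widetilde M=\mathbb R\times S$, so that for $|t|\ge\tau'+1$ we have $\beta=V=1$ and $\gamma_t=\gamma_*$, a fixed metric. The spacetime $\widetilde M$ is globally hyperbolic. Denote its operators by $\widetilde P$ and $\widetilde E$.

For $g\in C_0^\infty(O)$, the functions $E_\pm g$ restricted to $|t|<\tau'$ are supported over a compact subset of $\Sigma_0$. They therefore solve the same Cauchy problems in $\widetilde M$. By uniqueness, $E=\widetilde E$ on $O\times O$.

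Let $L^2(S)$ refer to the volume element $dx$ of $\gamma_*$. Put $\Lambda=(1-\Delta_{\gamma_*})^{1/2}$ and $t_0=-\tau'-2$. For $\phi\in\mathcal D'(S)$, let $U\phi$ be the solution of $\widetilde Pu=0$ with
$$(U\phi)(t)=(2\Lambda)^{-1/2}e^{-i(t-t_0)\Lambda}\phi\qquad(t\le t_0).$$
Energy estimates show that $U$ preserves smoothness and that $U^*$ maps $C_0^\infty(\widetilde M)$ to $C^\infty(S)$. They also give continuous maps $U:H^{-1/2}(S)\to L^2_{\rm loc}$ and $U:H^{1/2}(S)\to H^1_{\rm loc}$. By interpolation,
$$U:L^2(S)\to H^{1/2}_{\rm loc}(\widetilde M)\quad\text{is continuous}.\tag{6}$$

The bisolution $\widetilde W=UU^*$ is the ground-state two-point function in the ultrastatic past. By the deformation argument [FNW, Ra], it satisfies (1) on all of $\widetilde M$. In particular, (4) holds for $U$ in place of $\kappa^*$.

On $O\times O$, the kernel of $W-\widetilde W$ is real, because the commutators agree. Its wavefront set is therefore contained in both $\mathcal C\times(-\mathcal C)$ and $(-\mathcal C)\times\mathcal C$, so it is smooth. Consequently Lemma 2 also holds for $\widetilde W$.

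Moreover, by (6) and duality,
$$\|\kappa g\|^2=\|U^*g\|^2+(g,(W-\widetilde W)g)\le C\|g\|^2_{H^{-1/2}}$$
for $g$ supported in a fixed compact subset of $O$. Since $O$ can be arbitrarily large, we obtain continuous maps
$$\kappa:H^{-1/2}_{\rm comp}(M)\to\mathcal K,\qquad\kappa^*:\mathcal K\to H^{1/2}_{\rm loc}(M),\tag{7}$$
still satisfying $\kappa^*\kappa=W$.

Define the symmetric operator
$$b=U^*AU:C^\infty(S)\to C^\infty(S).$$
Its construction does not involve $\omega$.

### 4.3 Comparison

**Lemma 3.** *$h$ is essentially self-adjoint on $D$ if and only if $b$ is essentially self-adjoint on $C^\infty(S)$.*

*Proof.* By (6) and (7), $\iota=\kappa ZU:L^2(S)\to\mathcal K$ is bounded, with adjoint $\iota^*=U^*Z\kappa^*$. We have $\iota C^\infty(S)\subset D$ and $\iota^*D\subset C^\infty(S)$. Put
$$R_1=A(\kappa^*\iota-U)=A(WZ-1)U,$$
$$R_2=A(U\iota^*-\kappa^*)=A(\widetilde WZ-1)\kappa^*.$$
By (4) and Lemma 2, these map $L^2(S)$ and $\mathcal K$, respectively, into the Fréchet space of smooth functions supported in $K$. They are continuous by the closed graph theorem.

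On $C^\infty(S)$ and $D$, respectively,
$$h\iota=\kappa AU+\kappa R_1,\qquad b\iota^*=U^*A\kappa^*+U^*R_2.$$
Taking the adjoint of the second identity gives $\iota b=\kappa AU+(U^*R_2)^*$. Hence the following operators are bounded:
$$\begin{aligned}h\iota-\iota b&=\kappa R_1-(U^*R_2)^*,\\ h(\iota\iota^*-1)&=\kappa R_2+\kappa R_1\iota^*,\\ b(\iota^*\iota-1)&=U^*R_1+U^*R_2\iota.\end{aligned}$$

The first line implies $\iota\operatorname{dom}\bar b\subset\operatorname{dom}\bar h$ and $\iota^*\operatorname{dom}h^*\subset\operatorname{dom}b^*$. The second implies $(\iota\iota^*-1)\mathcal K\subset\operatorname{dom}\bar h$. If $b^*=\bar b$, then every $\psi\in\operatorname{dom}h^*$ satisfies
$$\psi=\iota\iota^*\psi-(\iota\iota^*-1)\psi\in\operatorname{dom}\bar h.$$
Thus $h^*=\bar h$. The converse follows in the same way from the adjoint of the first line and from the third line. ∎

### 4.4 The order of $b$

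Let $\mathrm{OP}^r$ denote the pseudodifferential operators of order $r$ on $S$. Let $\mathrm{OP}^r_t$ denote families of them depending smoothly on $t$.

We use the standard theory of first-order hyperbolic equations and Egorov's theorem [Ta, Ch. 7, §§7–8] in the following form. Suppose $B\in\mathrm{OP}^1_t$ is classical with real principal symbol $\lambda$. Then the solution of $\dot G=-iBG$, $G(t_0)=1$, is an automorphism of every $H^s(S)$, locally uniformly in $t$. Conjugation by $G^{\pm1}$ preserves $\mathrm{OP}^r_t$. The principal symbol of $G^{-1}RG$ is that of $R$, pulled back by the Hamiltonian flow of $\lambda$ from $t_0$ to $t$.

**Lemma 4.** *If $A$ has order at most $m$, with order-$m$ symbol $a$, then $b\in\mathrm{OP}^{m-1}$. Its principal symbol is*
$$\sigma_{m-1}(b)(x,\xi)=\int a(\Gamma(s))\,ds.$$
*Here $\Gamma$ is the Hamiltonian curve of $g^{\mu\nu}\xi_\mu\xi_\nu$ in $T^*\widetilde M$ through the null covector in $\mathcal C$ at $(t_0,x)$ with spatial part $\xi$.*

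The factorisation in the proof is familiar from the construction of Hadamard states [Ju, GW]. Related null-geodesic integrals occur in Strohmaier's study of metric variations [St].

*Proof.* Write $d\mathrm{vol}=\nu\,dt\,dx$, $\mu=\nu\beta^{-2}$ and $\lambda=\beta|\xi|_{\gamma_t}$. Then
$$\beta^2\widetilde P=\partial_t^2+r\partial_t+H(t),\qquad r=\dot\mu/\mu,$$
where $H(t)$ is a spatial operator with principal symbol $\lambda^2$.

There is a classical $B\in\mathrm{OP}^1_t$, with principal symbol $\lambda$ and equal to $\Lambda$ for $t\le t_0$, such that
$$B^2+i\dot B+irB-H\in\mathrm{OP}_t^{-\infty}.$$
To construct it, start with any family having this principal symbol and this past value. If the error has order $1-j$ and principal symbol $e$, subtract from $B$ an operator of order $-j$ with principal symbol $e/(2\lambda)$. This lowers the order of the error. All corrections can be taken to vanish for $t\le t_0$, and we sum them asymptotically.

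Put $U_0(t)=G(t)(2\Lambda)^{-1/2}$. Then $\widetilde PU_0$ is smoothing, and $U_0=U$ for $t\le t_0$. Hence $U-U_0$ has a smooth kernel. Below, $\equiv$ means equality modulo smooth kernels.

Conservation of the Klein–Gordon inner product, evaluated in the past, gives
$$i\big(U(t)^*\mu\dot U(t)-\dot U(t)^*\mu U(t)\big)=1.$$
Therefore $U_0(t)^*(\mu B+B^*\mu)U_0(t)\equiv1$. It follows that $U_0(t)^*\equiv U_0(t)^{-1}F(t)$, where $F\in\mathrm{OP}_t^{-1}$ is a parametrix of $\mu B+B^*\mu$, with principal symbol $(2\mu\lambda)^{-1}$.

Eliminating time derivatives by $\dot U_0=-iBU_0$ gives $AU_0=\widehat A(t)U_0$. Here $\widehat A\in\mathrm{OP}^m_t$ has compact support in $t$ and principal symbol $a(t,x,-\lambda,\xi)$. Thus
$$b\equiv\int U_0(t)^{-1}F(t)\,\nu\,\widehat A(t)\,U_0(t)\,dt.$$
By Egorov's theorem, $b\in\mathrm{OP}^{m-1}$, and its principal symbol is the integral of $a\beta^2/(2\lambda)\,dt$ along the flow of $\lambda$. This flow is $\Gamma$ parametrised by $t$, and $dt/ds=2\lambda/\beta^2$. ∎

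## 5. Proofs of Theorems A and D

Lemmas 1, 3 and 4 prove **Theorem D(1)**.

**Proof of Theorem A.** The operator $A$ in (5) has order at most three. Transposition multiplies the leading coefficients of an operator of order $m$ by $(-1)^m$. Since $A$ equals its transpose, its order is at most two. By Lemma 4, $b\in\mathrm{OP}^1$, and hence $[b,\Lambda]\in\mathrm{OP}^1$. For smooth $\phi$ we obtain
$$\|b\phi\|\le C\|\Lambda\phi\|,\qquad|\langle\phi,[b,\Lambda]\phi\rangle|\le C\|\Lambda^{1/2}\phi\|^2.$$
Since $\Lambda\ge1$ and $C^\infty(S)$ is a core for $\Lambda$, these are the hypotheses of Nelson's commutator theorem [RS, Theorem X.37]. So $b$ is essentially self-adjoint, and Theorem D(1) applies. ∎

**Corollary 5.** *Let $T$ be as in Theorem A, with smearing functions supported in an open set $O$. Then $\overline T$ is affiliated with the von Neumann algebra $\mathcal R(O)$ generated by the Weyl operators of $O$. Two such operators with causally disjoint supports have commuting spectral projections.*

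*Proof.* Let $R\in\mathcal R(O)'$. It commutes with $\overline{\Phi(g)}$ for all real $g\in C_0^\infty(O)$. Hence $\langle p\Psi',R\Psi\rangle=\langle\Psi',Rp\Psi\rangle$ for $\Psi,\Psi'\in\mathcal D_\omega$ and every symmetric polynomial $p$ in these fields. By (W1), the same holds for $T$. So $R\Psi\in\operatorname{dom}T^*=\operatorname{dom}\overline T$ and $\overline TR\Psi=RT\Psi$. Taking closures proves affiliation. The last assertion follows from locality of the Weyl algebra. ∎

**Proof of Theorem D(2).** Up to a positive factor, $A=\sum_jQ_j^*\theta^{2k}Q_j$, so $b\ge0$. We claim that for every $s$,
$$\operatorname{Re}\langle\Lambda^{-s}\phi,b\Lambda^s\phi\rangle\ge-C_s\|\phi\|^2\qquad(\phi\in C^\infty(S)),\tag{8}$$
with $C_s\ge0$. Positivity and (8) are preserved by finite sums, using one model for all summands.

Assume (8), and put $c=C_s+1$. Then $\|\phi\|_{H^{-s}}\le\|(b+c)\phi\|_{H^{-s}}$ for smooth $\phi$. By Hahn–Banach, every element of $H^s$ is of the form $(b+c)\phi$ with $\phi\in H^s$. For $s$ at least the order of $b$, we have $H^s\subset\operatorname{dom}\bar b$. Thus $\bar b+c$ has dense range. Since $b\ge0$, it is essentially self-adjoint.

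It remains to prove (8). As in Lemma 4, write $Q_jU_0=\widehat Q_jU_0$ with $\widehat Q_j\in\mathrm{OP}^k_t$. Put
$$\Theta=\sum_j\widehat Q_j^*\nu\theta^{2k}\widehat Q_j,\qquad\Lambda_\pm=G\Lambda^{\pm s}G^{-1},\qquad u=U_0(t)\phi.$$
Then
$$\langle\Lambda^{-s}\phi,b\Lambda^s\phi\rangle=\int\langle u,\Lambda_-^*\Theta\Lambda_+u\rangle\,dt+O(\|\phi\|^2).\tag{9}$$
The integral is over a compact interval, on which the following estimates are uniform.

Define
$$\mathcal A^l=\sum_{i=0}^l\theta^i\,\mathrm{OP}^i_t,\qquad N_l=\sum_{i=0}^l\|\theta^iu\|_{H^i(S)}.$$
Commuting with $\theta$ lowers order by one. So a product of total order at most $l$ containing $l$ factors $\theta$ lies in $\mathcal A^l$, and moving those factors changes it by an element of $\mathcal A^{l-1}$. Distributing the factors $\theta$ to the two sides gives
$$\|Ru\|\le CN_l\quad(R\in\mathcal A^l),\qquad|\langle u,Ru\rangle|\le CN_lN_{l'}\quad(R\in\mathcal A^{l+l'}).\tag{10}$$
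Applying (10) to $\sum_{i\le l}\theta^i\Lambda^{2i}\theta^i$ gives $N_l^2\le CN_{l+1}N_{l-1}$ for $l\ge1$. By induction,
$$N_{k-1}\le\varepsilon N_k+C_\varepsilon N_0\qquad(\varepsilon>0).\tag{11}$$

By hypothesis, the system $(\widehat Q_j)$ is elliptic over $\operatorname{supp}\theta$. Apply the elliptic estimate to $\theta^ku$ and use $[\widehat Q_j,\theta^k]\in\mathcal A^{k-1}$. This gives $N_k\le C\sum_j\|\theta^k\widehat Q_ju\|+CN_{k-1}$. By (11),
$$N_k^2\le C\big(\langle u,\Theta u\rangle+N_0^2\big).\tag{12}$$

The principal symbols of $\Lambda_\pm\in\mathrm{OP}_t^{\pm s}$ are real and mutually inverse. Hence $\Lambda_-^*\Theta\Lambda_+-\Theta\in\mathcal A^{2k-1}$. By (10)–(12),
$$\operatorname{Re}\langle u,\Lambda_-^*\Theta\Lambda_+u\rangle\ge\langle u,\Theta u\rangle-CN_kN_{k-1}\ge-C'N_0^2.$$
Since $N_0\le C\|\phi\|$, inserting this in (9) proves (8). ∎

## 6. Four derivatives: proof of Theorem B

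We construct two vectors in $\operatorname{dom}h^*$ on which $h^*$ is not symmetric. They come from progressing waves that are singular on a null hypersurface.

**The waves.** Shift $t$ so that $t(x_0)=0$. Near $x_0$, choose a real solution $z$ of the eikonal equation $\nabla^\mu z\nabla_\mu z=0$, with $z(x_0)=0$ and $dz\in\mathcal C$. Complete $z$ to coordinates $(z,y)$. After modifying one of the $y$ coordinates, we may assume $d\mathrm{vol}=dz\,dy$.

Put $\mathcal T=2\nabla^\mu z\nabla_\mu+(\nabla^\mu\nabla_\mu z)$. For smooth $a$,
$$P\big((z+i0)^\alpha a\big)=-\alpha(z+i0)^{\alpha-1}\mathcal Ta+(z+i0)^\alpha Pa.$$
Let $O$ be a small flow box of $\nabla z$ around $x_0$. On $O$, solve $\mathcal Ta_0=0$ with $a_0>0$. For $\alpha\in\{\frac13,\frac23\}$, solve $(\alpha+j)\mathcal Ta_j=Pa_{j-1}$ successively for $j\ge1$. Borel's lemma gives a smooth $a^{(\alpha)}\sim\sum_jz^ja_j$. Set
$$u=(z+i0)^{2/3}a^{(2/3)},\qquad u'=(z+i0)^{1/3}a^{(1/3)}.$$

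The expansions of $Pu$ and $Pu'$ cancel to all orders, so both are smooth. The Fourier transform of $(z+i0)^\alpha$ is supported on the positive half-line and is homogeneous of degree $-\alpha-1$. Thus $WF(u)$ and $WF(u')$ lie in $\mathcal C$, and
$$(z+i0)^\alpha\in H^s_{\rm loc}\qquad(s<\alpha+\tfrac12).\tag{13}$$
In particular, $u,u'\in H^{1/2}_{\rm loc}(O)$.

As $O_0$ shrinks to $x_0$ and $\tau\downarrow0$, the compact sets $L$ of §4.1 decrease to $\{x_0\}$, because the causal relation is closed. Fix $O_0$ and $\tau$ with $L\subset O$, and form $Z$. By (7) and Lemma 2, the vectors
$$\psi=\kappa Zu,\qquad\psi'=\kappa Zu'$$
belong to $\mathcal K$, and both $\kappa^*\psi-u$ and $\kappa^*\psi'-u'$ are smooth on $O_0$.

**The operator.** Let $Q$ be a real second-order operator which, on $O_0$, is
$$Q=z\partial_z^2+\tfrac13\partial_z,\qquad\text{so that}\qquad Q^*=z\partial_z^2+\tfrac53\partial_z.$$
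Let $f$ be as in the theorem, and put $A=Q^*fQ$. This corresponds to $T=\frac12:\!(Q\Phi)^2\!:(f)$. Modulo $(z+i0)^\alpha C^\infty$, we have
$$Q\big((z+i0)^\alpha a\big)=\alpha(\alpha-\tfrac23)(z+i0)^{\alpha-1}a,$$
$$Q^*\big((z+i0)^\alpha a\big)=\alpha(\alpha+\tfrac23)(z+i0)^{\alpha-1}a.$$
Consequently
$$w:=fQu\in(z+i0)^{2/3}C_0^\infty,\qquad w':=fQu'\in(z+i0)^{-2/3}\big(-\tfrac19fa_0+zC_0^\infty\big).$$
The leading coefficient of $Q^*w'$ vanishes, so
$$Au\in(z+i0)^{-1/3}C_0^\infty,\qquad Au'\in(z+i0)^{-2/3}C_0^\infty.$$

Both $Au$ and $Au'$ are integrable and, by (13), lie in $H^{-1/2}_{\rm comp}$. For $\eta\in D$, (7) now gives
$$\langle h\eta,\psi\rangle=(\kappa^*\eta,A\kappa^*\psi)=\langle\eta,\kappa A\kappa^*\psi\rangle,$$
and likewise for $\psi'$. Hence $\psi,\psi'\in\operatorname{dom}h^*$. The smooth remainders cancel by formal self-adjointness of $A$, leaving
$$\langle\psi,h^*\psi'\rangle-\langle h^*\psi,\psi'\rangle=(u,Au')-(Au,u').\tag{14}$$
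These Sobolev pairings are ordinary integrals. Indeed, mollifications of $u,u'$ converge both locally uniformly and in $H^{1/2}_{\rm loc}$.

**The boundary term.** Put $\{v,q\}=z(\bar v\,\partial_zq-q\,\partial_z\bar v)+\frac23\bar vq$. Away from $z=0$ we have $\partial_z\{v,q\}=\bar v\,Q^*q-\overline{Qv}\,q$, and therefore
$$\bar u\,Au'-\overline{Au}\,u'=\partial_z\Big(\{u,w'\}-\overline{\{u',w\}}\Big).$$
As $z\to0$, we have $\{u',w\}=O(|z|)$, whereas
$$\{u,w'\}=\tfrac2{27}fa_0^2\;\overline{(z+i0)^{2/3}}\,(z+i0)^{-2/3}+O(|z|).$$
The product of the two powers is $1$ for $z>0$ and $e^{-4\pi i/3}$ for $z<0$. Integrating over $|z|>\varepsilon$ and letting $\varepsilon\downarrow0$ shows that (14) equals
$$\tfrac2{27}\big(e^{-4\pi i/3}-1\big)\int_{z=0}fa_0^2\,dy\ne0.$$
So $h^*$ is not symmetric. Lemma 1 proves Theorem B. ∎

## 7. The Wick cube: proof of Theorem C

We find a smeared field $X$ that satisfies a Riccati inequality $i[T,X]\ge3X^2-C$. It would have to reach infinity in finite time under the dynamics generated by $T$. This is an operator version of Kaplan's blow-up argument [Ka], and we make it rigorous using bounded functions of $X$.

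**Lemma 6.** *Every nonempty open set contains the support of a nonzero real test function $g$ such that $Eg>0$ on $\operatorname{supp}g$.*

*Proof. Step 1: two-dimensional Minkowski space.* Choose a smooth $\varphi\ge0$ supported in $[-\frac1{12},\frac1{12}]$ with $\int\varphi=1$. Choose a smooth $0\le\sigma\le1$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put
$$j(t,s)=\big(\varphi(t+1)-\varphi(t-1)\big)\sigma(s).$$
Let $w_\pm$ be the retarded and advanced solutions of $(\partial_t^2-\partial_s^2)w_\pm=j$. Their difference is
$$w(t,s)=\frac12\int\big(\varphi(t'+1)-\varphi(t'-1)\big)\int_{s-(t-t')}^{s+(t-t')}\sigma(s')\,ds'\,dt',$$
with an oriented inner integral.

Let $(t,s)\in\operatorname{supp}j$, so that $s\le0$. On one of the two bumps $|t-t'|\ge\frac{11}6$, and its contribution is at least $\frac5{12}$. On the other $|t-t'|\le\frac16$, and its contribution has modulus at most $\frac16$. Hence $w\ge\frac14$ on $\operatorname{supp}j$.

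*Step 2: $d$-dimensional Minkowski space.* For $R\ge10$, the function $g_R(t,x)=j(t,|x|-R)$ is a test function. For $|t|\le2$, the derivatives $\partial_sw_\pm$ are supported in $|s|\le5$, and
$$(\partial_t^2-\Delta)\,w_\pm(t,|x|-R)=g_R-\frac{d-2}{|x|}(\partial_sw_\pm)(t,|x|-R).$$
The last term is uniformly $O(1/R)$, as is each of its derivatives. Let $E_0$ be the causal propagator of $\partial_t^2-\Delta$. Local energy estimates and Sobolev embedding give $E_0g_R=w(t,|x|-R)+O(1/R)$, uniformly on $\operatorname{supp}g_R$. Fix $R$ so large that $E_0g_R>0$ there.

*Step 3: general $M$.* Take coordinates centred at a point of the given open set, in which the metric at the origin is Minkowskian and $x^0$ is an increasing affine function of $t$. Put $g^\varepsilon(x)=\varepsilon^{-2}g_R(x/\varepsilon)$.

The functions $(E_\pm g^\varepsilon)(\varepsilon x)$ solve wave equations with source $g_R$ and zero data at $x^0=\mp2$. As $\varepsilon\to0$, the coefficients of these equations converge in $C^\infty_{\rm loc}$ to those of $\partial_t^2-\Delta$. Local energy estimates give $(Eg^\varepsilon)(\varepsilon x)\to E_0g_R(x)$ locally uniformly. Take $g=g^\varepsilon$ with $\varepsilon$ small. ∎

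The next proof adapts Fewster's quantum inequality argument [Fe]. Related bounds on smeared fields are due to Sanders [S3].

**Lemma 7.** *Let $g,\theta$ be real test functions supported in a product chart of $\mathbb R\times\Sigma$, with $(g,g)=1$ and $\theta=1$ on $\operatorname{supp}g$. Then*
$$\langle\Psi,:\!\Phi^2\!:(\theta^2)\Psi\rangle\ge\|\Phi(g)\Psi\|^2-C\|\Psi\|^2\qquad(\Psi\in\mathcal D_\omega).$$

*Proof.* Let $\|\Psi\|=1$, and let $\Xi$ be the operator on $L^2(M)$ with smooth symmetric kernel
$$\theta(x)\theta(y)\langle\Psi,:\!\Phi(x)\Phi(y)\!:\Psi\rangle.$$
Let $\Pi$ be the orthogonal projection onto $g^\perp$. Then
$$\operatorname{tr}(\Pi\Xi\Pi)=\langle\Psi,:\!\Phi^2\!:(\theta^2)\Psi\rangle-\|\Phi(g)\Psi\|^2+\|\kappa g\|^2.$$

In the chart, write $d\mathrm{vol}=\nu\,d^dx$, and put
$$e_p=(2\pi)^{-d/2}\nu^{-1/2}e^{ip\cdot x},\qquad k_p=\theta e_p-(g,e_p)g.$$
By Fourier inversion, the trace equals $\int(e_p,\Pi\Xi\Pi e_p)\,dp$. The integrand is even in $p$, because the kernel is symmetric. Therefore
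$$\operatorname{tr}(\Pi\Xi\Pi)=2\int_{p_0\ge0}\big(\|\Phi(k_p)\Psi\|^2-\|\kappa k_p\|^2\big)\,dp\ge-2\int_{p_0\ge0}\|\kappa k_p\|^2\,dp.$$
The last integral does not depend on $\Psi$. It is finite by (3) and the rapid decay of $(g,e_p)$. ∎

**Proof of Theorem C.** Shrink the given open set to lie in a product chart. Take $g$ from Lemma 6, normalised by $(g,g)=1$, and put $v=Eg$. Choose a real test function $\theta$, supported in the part of the open set where $v>0$, with $\theta=1$ on $\operatorname{supp}g$. Set
$$f=(\theta/\sqrt v)^2,\qquad X=\overline{\Phi(g)},\qquad T=T_0=\ :\!\Phi^3\!:(f).$$
Since $fv=\theta^2$, the successive commutators with $X$ are
$$T_1=3:\!\Phi^2\!:(\theta^2),\qquad T_2=6\Phi(fv^2),\qquad T_3=6\int fv^3\,d\mathrm{vol},$$
and $T_j=0$ for $j\ge4$. Precisely, (W2) and $[\Phi(x),\Phi(g)]=-iv(x)$ give
$$\langle T_j\Psi',X\Psi\rangle=\langle X\Psi',T_j\Psi\rangle-i\langle\Psi',T_{j+1}\Psi\rangle\qquad(\Psi,\Psi'\in\mathcal D_\omega).$$

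The operator $X$ preserves $\mathcal D_\omega$, whose vectors are entire for $X$. We may therefore iterate this identity and sum the exponential series:
$$\langle T_j\Psi',e^{isX}\Psi\rangle=\sum_{l}\frac{s^l}{l!}\langle\Psi',e^{isX}T_{j+l}\Psi\rangle.$$
By Fourier inversion, for $F\in C_0^\infty(\mathbb R)$,
$$\langle T_j\Psi',F(X)\Psi\rangle=\sum_l\frac{(-i)^l}{l!}\langle\Psi',F^{(l)}(X)T_{j+l}\Psi\rangle.\tag{15}$$
Cutting off and using dominated convergence extends (15) to smooth $F$ that are bounded together with all derivatives. In particular, $F(X)\mathcal D_\omega\subset\operatorname{dom}T_j^*$ for such $F$.

By Theorem A, $T_1^*=\overline{T_1}$. Lemma 7 extends by closure to give $\operatorname{dom}T_1^*\subset\operatorname{dom}X$ and
$$\langle\Psi,T_1^*\Psi\rangle\ge3\|X\Psi\|^2-C_0\|\Psi\|^2\qquad(\Psi\in\operatorname{dom}T_1^*).\tag{16}$$

Choose a smooth nondecreasing $\zeta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $R\ge1$, put
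$$\eta(x)=R^{1/2}\,\frac{\zeta(x/R)}x,\qquad F(x)=\int_{-\infty}^x\eta(y)^2\,dy,$$
with $\eta=0$ for $x\le R$. Both functions are bounded together with all derivatives, and $\sup F$ is positive and independent of $R$. Monotonicity of $\zeta$ and scaling give
$$0\le F(x)\le\zeta(x/R)^2=R^{-1}x^2\eta(x)^2,\qquad|\eta\eta''|+\eta'^2\le CR^{-3}.\tag{17}$$

Apply (15) to $(T_0,F)$ and to $(T_1,\eta)$. For $\Psi\in\mathcal D_\omega$, with all functions evaluated at $X$, we obtain
$$q(\Psi):=i\langle T\Psi,F\Psi\rangle-i\langle F\Psi,T\Psi\rangle=\big\langle\Psi,\big(F'T_1-\tfrac i2F''T_2-\tfrac16F'''T_3\big)\Psi\big\rangle,$$
$$\langle\eta\Psi,T_1^*\eta\Psi\rangle=\big\langle\Psi,\big(\eta^2T_1-i\eta\eta'T_2-\tfrac12\eta\eta''T_3\big)\Psi\big\rangle.$$
Since $F'=\eta^2$, the terms with $T_1$ and $T_2$ agree. As $T_3$ is a real number,
$$q(\Psi)=\langle\eta\Psi,T_1^*\eta\Psi\rangle+T_3\big\langle\Psi,\big(\tfrac16\eta\eta''-\tfrac13\eta'^2\big)\Psi\big\rangle.$$

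For large $R$ we have $3x^2-C_0\ge x^2$ on $\operatorname{supp}\eta$. Thus (16) and (17) give
$$q(\Psi)\ge R\,\langle\Psi,\mathsf F\Psi\rangle,\qquad\mathsf F:=F(X)-C_1R^{-4},\tag{18}$$
with $C_1$ independent of $R$. Fix $R$ so large that also $C_1R^{-4}<\sup F$.

Since $Eg\ne0$, we have $\kappa g\ne0$. So $X$ has a nondegenerate Gaussian distribution in $\Omega$ and is unbounded above. By the spectral theorem and density, some $\Psi\in\mathcal D_\omega$ has $\langle\Psi,\mathsf F\Psi\rangle>0$.

Suppose that $\overline T$ were self-adjoint. Both sides of (18) are continuous in the graph norm of $T$, so (18) holds on $\operatorname{dom}\overline T$. Put
$$\Psi_s=e^{-is\overline T}\Psi,\qquad m(s)=\langle\Psi_s,\mathsf F\Psi_s\rangle.$$
Then $m'(s)=q(\Psi_s)\ge Rm(s)$ and $m(0)>0$. Hence $m(s)\ge e^{Rs}m(0)$ for all $s\ge0$. This contradicts the boundedness of $\mathsf F$. ∎

Adding a real linear term to $T$ changes $T_1$ only by a constant. Theorem C therefore also holds for the locally covariant Wick cube, which differs from the normally ordered one by such a term.
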